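# Sampling the joint posterior of overlapping gravitational-wave signals with single-signal analyses

Claude

*Autonomous unpublished manuscript*

## Abstract

Third-generation detectors will record many overlapping compact binary signals. Joint parameter estimation treats them correctly but is expensive. Hierarchical subtraction needs only single-signal analyses but can settle on a wrong answer. We introduce *annealed hierarchical subtraction*, which uses only single-signal posterior draws and likelihood evaluations. We prove that it recovers the joint posterior and the evidence to any prescribed accuracy, on average over data from the model. The proof needs no starting guess, no weak overlap, no Gaussian approximation of the posterior and no mixing assumption. The number of draws is proportional to $e^L$, where the *confusion level* $L$ measures the information lost to the overlap, and we show that no method based on such draws can improve this factor in general. For analytic waveform models the number of draws is polylogarithmic in the signal-to-noise ratio, and for a stream with a bounded number of concurrent signals it is polynomial in the length. All results are analytical.

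## 1 Introduction

In Einstein Telescope and Cosmic Explorer, signals from compact binaries will be both frequent and long, and they will often overlap. Neglecting one of two signals biases the other, mainly when the mergers are close in time (Samajdar et al. 2021; Relton & Raymond 2021; Antonelli et al. 2021; Pizzati et al. 2022). When all signals are modelled, the loss of precision is usually small (Johnson et al. 2024). The difficulty is therefore largely computational.

Janquart et al. (2023) compared two remedies on pairs of binary black holes. Joint parameter estimation (JPE) was the more accurate, but took about 24 days per pair. Hierarchical subtraction (HS) was cheaper but biased, and a third subtraction step helped in only 62% of the cases. Baka et al. (2025) accelerated JPE with relative binning and found that HS fails a calibration test. Neural networks have been trained directly on pairs (Langendorff et al. 2023; Alvey et al. 2023). Hu (2025) iterated HS on an ensemble using a network trained on isolated signals, and describes the scheme as a greedy approximation. Lyu et al. (2026) run a Gibbs sampler started from networks trained on multi-signal simulations. For general signal decomposition, Zhang et al. (2026) prove asymptotic consistency of a Gibbs sampler. To our knowledge, no earlier work bounds the number of single-signal analyses needed to obtain the joint posterior.

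In this work we give such a bound, and a lower bound that matches it up to logarithmic factors. The method is a resample–move sequential Monte Carlo (SMC) sampler (Gilks & Berzuini 2001; Del Moral et al. 2006). It is run on data from which added noise is gradually removed, as in stochastic localization (Eldan 2013; El Alaoui & Montanari 2022). These ingredients are known. Existing guarantees for SMC on multimodal targets assume mixing within modes (Schweizer 2012; Mathews & Schmidler 2022; Lee & Santana-Gijzen 2024). We use a different mechanism: however slowly repeated subtraction mixes, a single pass forgets everything about its starting point except the information that the signals carry about one another.

Sec. 2 describes the methods and Sec. 3 the quantities used to assess them. Sec. 4 contains the results and Sec. 5 our conclusions. Auxiliary estimates are proved in the appendices.

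## 2 Description of the methods

The data form a finite-dimensional vector

$$d=H(\theta)+n,\qquad H(\theta)=\sum_{i=1}^N h_i(\theta_i).$$

The noise $n$ is Gaussian, with unit covariance in the usual noise-weighted product $\langle\cdot|\cdot\rangle$. We call $\theta=(\theta_1,\dots,\theta_N)$ a *catalogue*. Its prior is $\pi=\prod_i\pi_i$. The $\pi_i$ may coincide. They may also give positive probability to $h_i=0$, so $N$ need only be an upper bound on the number of signals.

### 2.1 Joint parameter estimation

JPE targets

$$P(\theta|d)=Z^{-1}\pi(\theta)\exp\left[\langle d|H\rangle-\tfrac12\|H\|^2\right],$$

where $Z$ is the evidence relative to pure noise.

### 2.2 Hierarchical subtraction

HS analyses one signal at a time, after subtracting the current estimates of the others. At the start nothing is subtracted. The estimate can be the maximum-likelihood waveform or a posterior sample, which we call a *single-signal draw*. One pass through the signals with draws is a Gibbs *sweep*, and it leaves the joint posterior invariant.

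### 2.3 Annealed hierarchical subtraction

Cut the whitened data into $M$ consecutive segments. For a short stretch of data, $M=1$. The *span* of a signal runs from the first to the last segment in which its waveform can be non-zero. Let $J$ be the largest number of spans containing one segment.

Annealed hierarchical subtraction (AHS) uses a *ladder* of $K$ rungs. Rung $k$ has an operator $W_k$, equal to an increment $\Delta_k>0$ times the projector on one segment. Segments are treated in time order, and the increments of each add up to one. Their running sum $t$ is the *precision* of the current segment.

Draw independent centred Gaussian vectors $\zeta_k$ with covariances $W_k$, and set

$$z_k=\zeta_k+W_k\Big(d-\sum_l\zeta_l\Big).$$

Then $\sum_k z_k=d$. Given $\theta$, the piece $z_k$ has mean $W_kH$, and the covariance of $z_k$ and $z_l$ is $1_{k=l}W_k-2W_kW_l+2W_kW_l$. The pieces are therefore independent observations, with likelihood ratios

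$$g_k(\theta)=\exp\left[\langle z_k|H\rangle-\tfrac12\langle H|W_kH\rangle\right].$$

Let $P_k=\pi g_1\cdots g_k/Z_k$ be the posterior given $z_{\le k}$. Then $P_K=P(\cdot|d)$ and $Z_K=Z$.

Under $P_k$, the law of one signal given the others is a single-signal posterior for the residual, with the noise weighting multiplied by $W_1+\dots+W_k$. For $M=1$ this is an ordinary analysis with the power spectral density divided by $t$.

Let $A_k$ be the set of signals that can affect a piece after $z_k$, and $B_k$ the set of the remaining, finished signals. Let $T_k$ be one sweep for $P_k$ over $A_k$. A signal that has not started is simply drawn from its prior, which can be postponed until it is needed. A sweep thus costs at most $J$ draws. The algorithm is as follows.

1. Draw $S$ catalogues from the prior.
2. For $k=1,\dots,K$, weight the catalogues by $g_k$, select $S$ parents independently in proportion to the weights, and apply $T_k$ to each.
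3. Return the first catalogue, together with the product $\hat Z$ of the $K$ mean weights.

It uses at most $JKS$ single-signal draws.

## 3 Setup of the analyses

Unless stated otherwise, expectations $\mathbb E$ run over sources drawn from the prior, the noise and the algorithm. We write $\mu(f)$ for the mean of $f$ under $\mu$. A catalogue is *calibrated at rung $k$* if its joint law with $z_{\le k}$ is that of the true catalogue. Draws from $P_k$ are calibrated, and every step of $T_k$ preserves this property.

For random variables $U,V,Y$, the information density is

$$\iota(U;V|Y)=\ln\frac{p(U|V,Y)}{p(U|Y)}.$$

It is symmetric in $U$ and $V$, obeys the chain rule, and satisfies $\mathbb E e^{-\iota}\le1$. Its mean is the conditional mutual information.

Fix a tolerance $\delta\in(0,1)$. The *level* $\ell(X)$ of a random variable is the least $x\ge0$ with $\mathbb E(X-x)_+\le\delta$. We use two rules.

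* **Data processing.** If $V'$ depends on $U$ only through $(V,Y)$, replacing $V$ by $V'$ increases neither $\ell(\iota)$ nor $\mathbb Ee^\iota$. This is the inequality of Csiszár (1967) for the convex functions $r(\ln r-x)_+$ and $r^2$.
* **Exponential moments.** Since $u_+\le\beta e^{u/\beta}$, for $\beta>0$ and $C\ge0$,

$$\mathbb E e^{X/\beta}\le e^C\quad\Longrightarrow\quad \ell(X)\le\beta\Big[C+\ln\frac{1+\beta}{\delta}\Big].\tag{1}$$

Let $\theta$ be the true catalogue and $\theta'$ its image under $T_k$. With $A=A_k$ and $B=B_k$, define

$$s_k=\iota(\theta;z_k|z_{<k}),\qquad c_k=\iota(\theta_A;\theta'_A|\theta_B,z_{\le k}),\qquad b_k=\iota(\theta_A;\theta_B|z_{\le k}).$$

These measure the information in one rung, the memory of one sweep, and the dependence on finished signals. The *step level* and the *confusion level* are

$$L_0=\max_k\ell(s_k),\qquad L=\max_{k<K}\,[\ell(c_k)+\ell(b_k)].$$

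For $M=1$, $b_k$ vanishes. Writing out the density of the sweep gives

$$c_k=\sum_{i\in A}I_i-I_0,\qquad I_i=\ln\frac{P_k(\theta_i'|\text{current others})}{\pi_i(\theta_i')},\qquad I_0=\ln\frac{P_k(\theta_A'|\theta_B)}{\pi(\theta_A')}.\tag{2}$$

By calibration, $I_i$ is distributed as the information density of signal $i$ observed in isolation. For $M=1$, the mean of $c_k$ is thus the information in $N$ isolated analyses minus that in the joint analysis. It is the information lost to the overlap, or the dual total correlation of the posterior (Han 1978).

For two signals and $M=1$, equation (2) reduces to $\ln[P_k(\theta_1'|\theta_2)/P_k(\theta_1')]$. So $c_k$ is distributed as

$$\iota_k=\iota(\theta_1;\theta_2|z_{\le k}).$$

If $\theta_1$ takes at most $m$ values, then $\mathbb Ee^{\iota_k}=\mathbb E\sum_{\theta_1,\theta_2}P_k(\theta_1|\theta_2)P_k(\theta_2|\theta_1)\le m$, and

$$L\le\ln(2m/\delta).\tag{3}$$

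Finally, consider the set of possible total waveforms in a segment. For the explicit ladders below, we assume that it has diameter at most $\rho\ge1$ and can be covered by $\mathcal N$ balls of radius one. Thus $\rho$ is of the order of the largest signal-to-noise ratio (SNR), and $\mathcal N$ is the size of a template bank. The bank is never constructed and enters only through

$$D=\ln\mathcal N+\tfrac14 .$$

## 4 Results and discussions

### 4.1 Hierarchical subtraction

Iterating HS can fail even when the confusion level is small.

**Proposition 1.** Take one-dimensional data, with $h_1\in\{0,3a\}$, $h_2\in\{0,-2a\}$ and uniform priors. On an event whose probability tends to $1/4$ as $a\to\infty$, the catalogue $(0,0)$ has posterior probability at most $e^{-a^2/4}$. Yet maximum-likelihood HS returns it at every iteration, and HS with draws leaves it within $q$ draws with probability at most $qe^{-3a^2/4}$.

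*Proof.* Suppose both signals are present and $|n|\le a/4$, so that $d=a+n$. The log odds of the true catalogue against $(0,0)$ are $ad-a^2/2\ge a^2/4$. With nothing subtracted, the log odds for adding the first signal are $3ad-9a^2/2\le-3a^2/4$. For the second they are $-2ad-2a^2\le-3a^2/4$. ∎

The same bound holds for the total number of draws of an ensemble started in this way, with or without resampling. By equation (3) and Corollary 1 below, AHS solves this problem with a number of draws polylogarithmic in $a$.

### 4.2 Annealed hierarchical subtraction

**Theorem 1.** For any waveforms, priors and ladder, let $q(\cdot|d)$ be the law of the catalogue returned by AHS, and put

$$\varepsilon=K\left(e^{L+L_0}/S+3\delta\right).$$

(i) The Kullback–Leibler (KL) divergence satisfies $\mathbb E\,\mathrm{KL}\big[P(\cdot|d)\,\|\,q(\cdot|d)\big]\le\varepsilon$.

(ii) The evidence satisfies $\mathbb E|\hat Z/Z-1|\le\sqrt{2\varepsilon}$. For any $f(\theta,d)\in[0,1]$, the weighted mean $\hat f$ of the population at rung $K$ satisfies $\mathbb E|\hat f-P_K(f)|\le7\sqrt\varepsilon$.

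(iii) Suppose the single-signal sampler is approximate. If its mean divergence $\mathrm{KL}[\text{exact}\,\|\,\text{sampler}]$ on *isolated* simulated signals is at most $\eta$ for each signal and rung, then (i) holds with $\varepsilon+JKS\eta$ in place of $\varepsilon$.

By Pinsker's inequality, (i) bounds the coverage error of any credible region by $\sqrt{\varepsilon/2}$. In (iii), $\eta$ is the excess expected training loss of a neural posterior estimator. Its accuracy on data containing other signals does not enter.

The proof starts from a bound for general SMC at fixed data. Marking one particle is the device of Andrieu et al. (2010), used for divergence bounds by Cusumano-Towner & Mansinghka (2017) and Huggins & Roy (2019). The truncation follows the spirit of Chatterjee & Diaconis (2018).

Consider the procedure of Sec. 2.3 with any initial law $\mu_0$, positive weights $G_k$ and Markov kernels $T_k$. The path measure up to rung $k$ is

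$$\mu_0(dx_0)\prod_{j\le k}G_j(x_{j-1})T_j(x_{j-1},dx_j).$$

Let $Z_k$ be its finite total mass, and $\mu_k$ the normalized law of $x_k$ under it. Let $\bar\mu_k$ be the normalized law of $x_k$ under the full path measure, and put $\psi_k=d\bar\mu_k/d\mu_k$ and $R=\hat Z/Z_K$.

**Lemma 1.** Let $\mathbb P$ be the law of the run. Then $\mathbb Q=R\,\mathbb P$ is a probability law under which the output has law $\mu_K$. For every $x\ge0$,

$$\mathrm{KL}(\mathbb Q\|\mathbb P)\le\sum_{k=0}^{K-1}\left[\frac{e^x-1}{S}+\bar\mu_k\big((\ln\psi_k-x)_+\big)\right].$$

*Proof.* Set $F_K=1$ and $F_{k-1}=G_k\,T_kF_k$. Then $Z_k\mu_k(F_k)=Z_K$ and $\psi_k=F_k/\mu_k(F_k)$.

Given the earlier generations, the particles $x_k^1,\dots,x_k^S$ are independent with a common law $q_k$. Let $\hat Z_k$ be the product of the first $k$ mean weights. We have

$$\hat Z_{k+1}q_{k+1}(f)=\hat Z_k\,S^{-1}\sum_s(G_{k+1}T_{k+1}f)(x_k^s).$$

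Induction on $k$ then gives two identities:

$$\mathbb E_{\mathbb P}[\hat Z_kq_k(f)]=Z_k\mu_k(f),\qquad r_0\cdots r_{k-1}=\frac{\hat Z_kq_k(F_k)}{Z_K},\tag{4}$$

where $r_k=S^{-1}\sum_sF_k(x_k^s)/q_k(F_k)$. At $k=K$ they show that $\mathbb Q$ is a probability law with the stated output, and that $R=r_0\cdots r_{K-1}$.

Each $r_k$ has conditional mean one. Under $\mathbb Q$, generation $k$ can therefore be formed by drawing one marked particle $x^*$, in a random position, from $q_kF_k/q_k(F_k)$, and the others from $q_k$. Put $v=\mu_k(F_k)/q_k(F_k)$. By equation (4),

$$\mathbb E_{\mathbb Q}f(x^*)=\frac{\mathbb E_{\mathbb P}[\hat Z_kq_k(F_kf)]}{Z_K}=\bar\mu_k(f),\qquad \mathbb E_{\mathbb Q}v=\frac{\mathbb E_{\mathbb P}\hat Z_k}{Z_k}=1.$$

Averaging over the unmarked particles, Jensen's inequality bounds the conditional mean of $\ln r_k$ by

$$\ln\Big(1-\frac1S+\frac{v\,\psi_k(x^*)}S\Big)\le\big(\ln\psi_k(x^*)-x\big)_++\frac{e^xv-1}S.$$

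Take expectations and sum over $k$, using $\mathrm{KL}(\mathbb Q\|\mathbb P)=\mathbb E_{\mathbb Q}\ln R$. ∎

*Proof of Theorem 1.* Apply Lemma 1 with $G_k=g_k$. Invariance of the sweeps gives $\mu_k=P_k$.

To identify $\psi_k$, consider the following auxiliary process. Draw $\vartheta_0$ from the prior. At rung $k$, generate $z_k$ as if $\vartheta_{k-1}$ were the truth, and then obtain $\vartheta_k$ from $\vartheta_{k-1}$ by $T_k$. By induction, $\vartheta_{k-1}$ and $\vartheta_k$ are calibrated at rung $k$. In particular, $z=(z_1,\dots,z_K)$ has its correct law. Given $z$, the process follows the normalized path measure.

Hence, with $A=A_k$ and $B=B_k$, the chain rule gives

$$\begin{aligned}\ln\psi_{k-1}(\vartheta_{k-1})&=\iota(\vartheta_{k-1};z_{\ge k}|z_{<k})\\&=\iota(\vartheta_{k-1};z_k|z_{<k})+\iota(\vartheta_{k-1,B};z_{>k}|z_{\le k})+\iota(\vartheta_{k-1,A};z_{>k}|\vartheta_{k-1,B},z_{\le k}).\end{aligned}$$

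The last two terms vanish for $k=K$. We bound the three terms in turn.

* The first is distributed as $s_k$.
* Finished signals are never updated again, so $\vartheta_{k-1,B}=\vartheta_{K,B}$. Since $\vartheta_K$ is calibrated at rung $K$, the second term is distributed as $\iota(\theta_B;z_{>k}|z_{\le k})$. The later pieces depend on the true catalogue only through $\theta_A$. By data processing, the level is at most $\ell(b_k)$.
* Given $\vartheta_{k-1,B}$ and $z_{\le k}$, the later pieces depend on $\vartheta_{k-1,A}$ only through $\vartheta_{k,A}$. The third term therefore has level at most $\ell(c_k)$.

Thus $\mathbb E(\ln\psi_{k-1}-L-L_0)_+\le3\delta$. From now on, include $z$ in $\mathbb P$ and $\mathbb Q$, with its model law. Lemma 1 gives $\mathrm{KL}(\mathbb Q\|\mathbb P)\le\varepsilon$. Under $\mathbb Q$, the data and the output have the law of $(d,\theta)$. Marginalizing onto this pair proves (i).

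For (ii), Pinsker's inequality gives $\mathbb E|R-1|\le\sqrt{2\varepsilon}$. Now replace the last weight by $g_K(1+f)$. This changes each $\psi_k$ and $\bar\mu_k$ by at most a factor of two. Lemma 1 with $x=L+L_0+\ln2$ then bounds the new divergence by $2\varepsilon$. So $R'=R(1+\hat f)/(1+P_K(f))$ satisfies $\mathbb E|R'-1|\le2\sqrt\varepsilon$. The claim follows from

$$|\hat f-P_K(f)|\le2|R-1|+2|R'-1|.$$

For (iii), include all intermediate draws in the run. Integrating out everything after rung $k$ reduces $\mathbb Q$ to $(\hat Z_k/Z_k)\mathbb P$, because each $g_j$ is a normalized likelihood ratio for $z_j$. By the calculation behind equation (4), every parent selected at rung $k$ is then calibrated. So is every intermediate catalogue in its sweep.

Under $\mathbb Q$, each residual therefore has exactly the law of an isolated signal in Gaussian noise, and each draw is an exact posterior draw for it. If $\mathbb P'$ is the law of the approximate run, each draw contributes at most $\eta$ to $\mathbb E_{\mathbb Q}\ln(d\mathbb P/d\mathbb P')$. Hence $\mathrm{KL}(\mathbb Q\|\mathbb P')\le\varepsilon+JKS\eta$. ∎

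The step level is controlled by the spacing of the rungs.

**Corollary 1.** Let $\lambda=\ln(1/\delta)\ge1$. In each segment use the increments

$$\Delta=\frac{\max(t,\rho^{-2})}{48\lambda(D+\lambda)},$$

shortening the last one. Then $L_0\le2$ and

$$K\le48M\lambda(D+\lambda)(3+4\ln\rho).$$

For a prescribed $\varepsilon\in(0,1)$, choose $\delta$ with $6K\delta\le\varepsilon$ and take $S=\lceil2Ke^{L+2}/\varepsilon\rceil$. Then the conclusions of Theorem 1 hold with this $\varepsilon$, using

$$O\!\left(JK^2e^L/\varepsilon\right)\ \text{single-signal draws}.$$

The proof is in Appendix A. It suffices to take $\lambda$ logarithmic in $M$, $D$, $\ln\rho$ and $1/\varepsilon$. The level $L$ is evaluated at the corresponding $\delta$.

### 4.3 Size of the confusion level

The following bounds hold for every ladder and are proved in Appendix B.

**Proposition 2.**

(a) Let $M=1$, with linear waveforms, Gaussian priors and a non-singular joint Fisher matrix $\Gamma$ with diagonal blocks $\Gamma_{ii}$. Then

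$$L\le2\ln V+\ln(2/\delta),\qquad V^2=\frac{\prod_i\det\Gamma_{ii}}{\det\Gamma}.$$

(b) Let $M=1$ and $h_i=a\hat h_i$. Suppose that each $\hat h_i$ is real-analytic near a compact parameter box, on which $\pi_i$ has a bounded density. Suppose also that the joint Fisher matrix is non-singular at one point. Then

$$L\le C\,[1+\ln(1/\delta)],$$

with $C$ independent of the amplitude $a$.

(c) For any $M$, if each single-signal family can be covered by $\mathcal N_1$ balls of radius one, then

$$L\le2J(4+\ln\mathcal N_1)+2(J+1)\ln[(J+2)/\delta].$$

In (a), $V$ is the factor by which the overlap enlarges the posterior volume in the Fisher approximation. It is this factor that sets the cost, rather than the ratio of prior to posterior volume.

Part (b) is fully nonlinear. It allows identical priors, label switching, multimodality and arbitrarily close mergers. For a fixed model $D=O(\ln\rho)$ when $\rho\ge2$, so Corollary 1 gives a number of draws polynomial in $\ln\rho$ and $1/\varepsilon$.

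Part (c) is a worst-case bound. For fixed $J$, $\rho$, $\mathcal N$ and $\mathcal N_1$, it makes the cost polynomial in the length $M$ of the stream and in $1/\varepsilon$, even if the stream has no quiet gap. The degree given by (c) grows with $J$.

### 4.4 A lower bound for all subtraction methods

Consider any method that sees $d$ and reaches the waveforms only through *calls*. A call either evaluates one waveform, or returns a single-signal draw and its waveform, for data and a noise level of the method's choice. All other computation is free. This includes HS, its Gibbs and ensemble versions, and AHS.

**Theorem 2.** For every multiple $m$ of 8 there is a family of two-signal problems with

$$L\le\ln(2m/\delta),\qquad\mathcal N\le m^2,\qquad\rho\le24m^3,$$

and the following property. Any method whose mean total variation error is at most $1/4$ on all of them needs at least $m/160$ calls, in expectation, on one of them.

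At this accuracy AHS uses $m$ times a power of $\ln m$ calls on this family. The factor $e^L$ in Corollary 1 therefore cannot be replaced by $e^{\gamma L}$ with $\gamma<1$.

*Proof.* Take one-dimensional data, $a=12m^2$ and uniform priors on

$$h_1(j)=a(j+\alpha_j),\qquad h_2(j)=a(j+\alpha_j'),\qquad j=1,\dots,m.$$

The offsets lie in $[0,1]$ and form a table unknown to the method. The bound on $L$ is equation (3). We average over independent uniform offsets.

*An accurate method finds the true pair.* Let $p_\theta$ be the density of the data given $\theta$. A posterior draw differs from the truth with probability at most

$$\frac1{m^2}\sum_{\theta\ne\theta'}\int\frac{p_\theta p_{\theta'}}{p_\theta+p_{\theta'}}\le\frac1{2m^2}\sum_{\theta\ne\theta'}e^{-[H(\theta)-H(\theta')]^2/8}.$$

Each difference has density at most $1/a$, so the average of this bound is at most $m^2\sqrt{2\pi}/a<1/4$. The method thus returns the true pair with probability at least $1/2$.

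*A call can be simulated with five table reads on average.* For a draw of signal 1 with data $y$ and precision $t$, the weights are $w_j=e^{-t[y-h_1(j)]^2/2}$. Let $j_0$ be $\lfloor y/a\rfloor$, clipped to $\{1,\dots,m\}$. Read the entries with $|j-j_0|\le1$, and put $\bar w_j=w_j$ for them.

For every other $j$, define $\bar w_j$ by replacing $h_1(j)$ with the end of $[aj,a(j+1)]$ nearest to $y$. Then $\bar w_j$ is at least $w_j$ and at most the weight of the next entry towards $j_0$. Hence $\sum_j\bar w_j\le2\sum_jw_j$. Rejection sampling from $\bar w$ needs at most two further reads on average. Signal 2 is treated identically.

*Finding the pair needs many reads.* Reveal the sum $k$ of the two true labels, the two true offsets and the noise. These determine $d$. The true pair is uniform among the $m_k$ pairs with sum $k$, and these pairs use disjoint table entries. Until a true entry is read, the answers are independent uniform numbers.

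Therefore $q$ reads and one guess succeed with probability at most $(q+1)/m_k$. Each of the $2m-1$ values of $k$ has probability $m_k/m^2$, so the overall probability is at most $2(q+1)/m$. If the method makes $C$ calls on average, Markov's inequality gives

$$\frac12\le\frac{2(q+1)}m+\frac{5C}{q+1}.$$

Taking $q+1=m/8$ yields $C\ge m/160$. ∎

### 4.5 A short ladder for weakly overlapping pairs

The fine ladder of Corollary 1 is wasteful when two signals barely interact. It can be avoided if the single-signal analyses also return evidences.

Let $N=2$ and $M=1$, and regard $\iota_k$ as a function of $(\theta_1,\theta_2)$, with $\iota_0=0$. Up to a constant, $e^{\iota_k}$ is the joint likelihood divided by its integrals over $\pi_1$ and over $\pi_2$. Both integrals are given by single-signal evidences.

Update one signal per rung, alternating between the two, and call the successive values $u_0,u_1,\dots$. Draw $u_0$ from its prior. At rung $k$, draw $u_k$ from $P_k(\cdot|u_{k-1})$ for each particle, and resample with the log weight

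$$\omega_k=(\iota_{k-1}-\iota_k)(u_{k-1},u_k).$$

At the end, complete the pair with a draw from $P_K(\cdot|u_K)$. This is an SMC sampler with backward kernels (Del Moral et al. 2006). Its path measure telescopes to

$$P_K(u_K)\prod_{k=1}^KP_{k-1}(u_{k-1}|u_k).\tag{5}$$

Let $L'$ be the largest level of $\omega_k$ under this law, with data from the model.

To quantify weak overlap we use the coherence of Hegde & Baraniuk (2012). It is the least $\kappa$ such that $|\langle x_1|x_2\rangle|\le\kappa\|x_1\|\|x_2\|$ whenever $x_i$ is a difference of two waveforms of signal $i$.

**Theorem 3.** For any ladder, this sampler uses $O(KS)$ single-signal analyses and satisfies

$$\mathbb E\,\mathrm{KL}\big[P(\cdot|d)\,\|\,q(\cdot|d)\big]\le K\left[\frac{e^{L+L'}-1}S+2\delta\right].$$

Suppose that $\kappa\le1/49$, and put $\beta=24\kappa/(1-\kappa)$. For the ladder that starts at $t_1=\rho^{-2}$ and doubles the precision up to one, $K=1+\lceil2\log_2\rho\rceil$ and

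$$L+L'\le4\beta\left[D+\ln\frac{1+3\beta}\delta\right].$$

For $\rho=50$ this ladder has 13 rungs. The error bound tends to $2K\delta$ as the overlap vanishes, even with one particle.

*Proof.* Apply Lemma 1 to the states $(u_{k-1},u_k)$. Before weighting, such a state has law $P_{k-1}(u_{k-1})P_k(u_k|u_{k-1})$. Under equation (5) it has law $p(u_k|z)P_{k-1}(u_{k-1}|u_k)$. The logarithm of the ratio is

$$\omega_k+\iota(u_k;z_{>k}|z_{\le k}).$$

By downward induction in equation (5), each pair $(u_{k-1},u_k)$ is calibrated at rung $k-1$. For $k<K$ and given $z_{\le k}$, the value $u_k$ depends on the later pieces only through $u_{k+1}$. By data processing, the second term has level at most $\ell(\iota_k)\le L$. For $k=K$ it vanishes. Lemma 1 gives the first claim, and the second is proved in Appendix B. ∎

## 5 Conclusions

We have shown that the choice between the accuracy of JPE and the single-signal structure of HS can be avoided. Run on a population along a noise ladder, subtraction recovers the joint posterior and evidence with a finite error bound, including in cases where iterated HS is trapped for a time exponential in the squared SNR. The cost is governed by the information lost to the overlap, and its exponential dependence on that quantity is optimal in the worst case. The single-signal sampler needs to be accurate only on isolated signals, although at every noise level of the ladder.

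The guarantees are averages over data from the model, in Gaussian noise of known spectrum. The constants in Corollary 1 are conservative. Each draw uses a different residual, so the method is suited to amortized samplers rather than to repeated nested sampling. We have not implemented it, evaluated $L$ for a specific waveform approximant, or shown a gain in wall-clock time. For pairs, equation (7) allows $L$ to be estimated from injections with single-signal runs alone, which is the natural next step.

## Appendix A: Spacing of the rungs

Let $X(\theta)$ be the total waveform in a segment that has precision $t$ after rung $k$. Put $\tau=\max(t,\rho^{-2})$.

**Lemma 2.** If $\theta$ and $\theta'$ are calibrated at rung $k$, whether independent or not, then

$$\mathbb E\exp\left[\tau\|X(\theta)-X(\theta')\|^2/48\right]\le e^D.$$

*Proof.* For $t<\rho^{-2}$ the exponent is at most $1/48$. Otherwise, the pieces of the segment determine $y=X+n'/\sqrt t$, with $n'$ standard Gaussian. Let $\hat c$ be the centre of the cover nearest to $y$.

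Choose a centre $c_*$ with $r_*=\|X-c_*\|\le1$, and consider a centre $c$ with $r=\|X-c\|>1$. The event $\hat c=c$ requires

$$2\langle n'|c-c_*\rangle\ge\sqrt t\,(r^2-r_*^2).$$

As $\|c-c_*\|\le r+r_*$, its probability is at most $e^{-t(r-1)^2/8}$. Summing over the centres, $u=(\|X(\theta)-\hat c\|-1)_+$ satisfies $\mathbb Ee^{tu^2/8}\le\mathcal N$. By calibration, so does the corresponding $u'$ for $\theta'$.

Finally, $t\|X(\theta)-X(\theta')\|^2\le12+3t(u^2+u'^2)$. The Cauchy–Schwarz inequality completes the proof. ∎

*Proof of Corollary 1.* Write $z_k=\Delta X(\theta)+\sqrt\Delta\,\xi$, with $\xi$ standard Gaussian. Let $\theta'$ be drawn from $P_{k-1}$, and put $x=X(\theta)-X(\theta')$. Then

$$\ln g_k(\theta)-\ln g_k(\theta')=\tfrac12\Delta\|x\|^2+\sqrt\Delta\,\langle\xi|x\rangle.$$

By Jensen's inequality, $s_k=\ln[g_k(\theta)/P_{k-1}(g_k)]$ is at most the mean of this expression over $\theta'$. Integrating over $\xi$ and using Lemma 2 at rung $k-1$,

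$$\mathbb Ee^{\lambda s_k}\le\mathbb Ee^{\lambda(\lambda+1)\Delta\|x\|^2/2}\le\mathbb E\exp\Big[\frac\lambda{D+\lambda}\frac{\tau\|x\|^2}{48}\Big]\le e^\lambda.$$

Hence $\mathbb E(s_k-2)_+\le\mathbb Ee^{\lambda(s_k-2)}\le\delta$, so $L_0\le2$.

With $Y=48\lambda(D+\lambda)$, a segment needs at most $1+Y$ rungs to reach $t=\rho^{-2}$, and at most $1+4Y\ln\rho$ more to reach $t=1$. This bounds $K$. The rest follows from Theorem 1. ∎

## Appendix B: Bounds on the confusion level

**Lemma 3.** If a waveform family can be covered by $\mathcal N_1$ unit balls, the information density $I$ of an isolated signal satisfies $\mathbb Ee^I\le e^4\mathcal N_1$ at every rung.

*Proof.* Partition the family into at most $\mathcal N_1$ cells of diameter at most two. Reducing the noise weighting only shrinks these diameters. Restrict the evidence integral to the cell of the true signal and apply Jensen's inequality. This gives

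$$e^I\le\pi(\text{cell})^{-1}\exp\Big[\overline{\tfrac12\|x\|^2+\langle n|x\rangle}\Big].$$

Here $x$ is the difference between the true waveform and one in the cell, and the bar is the prior mean over the cell. The noise average of the exponential is at most $e^{2+2}$, and $\mathbb E\,\pi(\text{cell})^{-1}\le\mathcal N_1$. ∎

*Proof of Proposition 2(a).* Given the data, $\theta$ and $\theta'$ are jointly Gaussian. If their canonical correlations are $\sigma_j$, then

$$\mathbb Ee^{c_k}=\prod_j(1-\sigma_j^2)^{-1}=e^{2\mathbb Ec_k}.$$

Let $\Lambda$ be the block-diagonal prior precision divided by $t$. Equation (2) gives

$$2\,\mathbb Ec_k=\sum_i\ln\det(\Gamma_{ii}+\Lambda_{ii})-\ln\det(\Gamma+\Lambda).$$

This is non-increasing in $\Lambda$, because $[(\Gamma+\Lambda)^{-1}]_{ii}\succeq(\Gamma_{ii}+\Lambda_{ii})^{-1}$. So $\mathbb Ee^{c_k}\le V^2$, and equation (1) applies. ∎

*Proof of Proposition 2(b).* Let signal $i$ have $p_i$ parameters. Put $p=\sum_ip_i$, $\sigma=a\sqrt t$ and $\sigma_+=\max(\sigma,1)$. By equation (2),

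$$c_k=\sum_i(I_i-p_i\ln\sigma_+)+(p\ln\sigma_+-I_0).\tag{6}$$

The $\hat h_i$ are Lipschitz, so $O(\sigma_+^{p_i})$ unit balls cover $\sigma\hat h_i$. By Lemma 3, each term in the sum has a uniformly bounded exponential moment. For $\sigma\le1$ so does the last term, since $\mathbb Ee^{-I_0}\le1$.

For $\sigma>1$, write the data as $y=\sigma\hat H(\theta)+n$, with $\hat H=\sum_i\hat h_i$. Let $\Pi$ project on the $p$-dimensional tangent space at the non-singular point. The Jacobian determinant $\mathcal J$ of $\Pi\hat H$ is analytic and not identically zero.

We use two standard facts about analytic maps on compact boxes (see Bierstone & Milman 1988). The number of connected components of a fibre is bounded by a constant $C_0$. Also, $|\mathcal J|^{-\gamma}$ is integrable for some $\gamma\in(0,1)$. By the change-of-variables formula, the density $f$ of $\Pi\hat H(\theta)$ then obeys

$$\int f^{1+\gamma}\le C_0^\gamma\int\pi^{1+\gamma}|\mathcal J|^{-\gamma}<\infty.$$

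Bounds of this kind are studied by Glazer et al. (2022).

Let $f_\sigma$ be the density of $\Pi y/\sigma$, which is a Gaussian smoothing of $f$. Let $\phi$ be the standard Gaussian density in $p$ dimensions. By the chain rule, the last term of equation (6) is distributed as

$$\ln f_\sigma(\Pi y/\sigma)-\ln\phi(\Pi n)-\iota(\theta;y|\Pi y).$$

The exponential moments of order $\gamma$ of these three terms are at most $\int f^{1+\gamma}$, $\int\phi^{1-\gamma}$ and $1$. Hölder's inequality now bounds $\mathbb Ee^{\gamma c_k/(N+3)}$ uniformly in $\sigma$. Equation (1) concludes. ∎

*Proof of Proposition 2(c).* Signals that have not started contribute nothing to $c_k$ or $b_k$, so at most $J$ members of $A$ matter. By equation (2) and Lemma 3, $c_k$ is a sum of at most $J$ terms $X$ with $\mathbb Ee^X\le e^4\mathcal N_1$, and one with $\mathbb Ee^X\le1$.

By the chain rule,

$$b_k=\sum_{i\in A}\iota(\theta_i;z_{\le k}|\theta_B,\theta_{A,<i})-\iota(\theta_A;z_{\le k}).$$

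In each term of the sum, the data are an isolated observation of signal $i$ plus other, independent signals. By data processing, $b_k$ has a decomposition with the same moment bounds as $c_k$. Apply Hölder's inequality and equation (1), with $\beta=J+1$, to each. ∎

*Proof of the second claim of Theorem 3.* For two catalogues $\theta,\theta'$, put $x_i=h_i(\theta_i')-h_i(\theta_i)$ and $x=x_1+x_2$. Only the cross term $-t_k\langle h_1|h_2\rangle$ couples the signals in $\ln P_k$. Hence

$$P_k(\theta_1',\theta_2)P_k(\theta_1,\theta_2')=P_k(\theta')P_k(\theta)\,e^{t_k\langle x_1|x_2\rangle}.$$

Integrating over $\theta'$, with the exponential on either side, gives

$$e^{-\iota_k(\theta)}=\int e^{t_k\langle x_1|x_2\rangle}P_k(d\theta'),\qquad e^{\iota_k(\theta)}=\int e^{-t_k\langle x_1|x_2\rangle}P_k(d\theta_1'|\theta_2)P_k(d\theta_2'|\theta_1).\tag{7}$$

If $\kappa=0$, then $\iota_k\equiv0$ and there is nothing to prove. Otherwise, the definition of $\kappa$ implies

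$$|\langle x_1|x_2\rangle|\le\frac{\kappa\|x\|^2}{2(1-\kappa)}=\frac{\beta\|x\|^2}{48}.$$

By Jensen's inequality in the first identity of equation (7), $\iota_k/\beta$ is at most the mean of $t_k\|x\|^2/48$ over $\theta'$. For $\theta$ calibrated at rung $k$, Lemma 2 gives $\mathbb Ee^{\iota_k/\beta}\le e^D$.

Next take $\theta$ to be the pair $(u_{k-1},u_k)$. Both it and $\theta'$ are calibrated at rung $k-1$, and $t_k\le2\tau$ with $\tau=\max(t_{k-1},\rho^{-2})$. Since $2\beta\le1$, the same identity, Jensen's inequality and Lemma 2 give

$$\mathbb Ee^{-\iota_k/(2\beta)}\le\mathbb Ee^{\tau\|x\|^2/48}\le e^D.$$

Hölder's inequality with exponents $3$ and $3/2$ yields $\mathbb Ee^{\omega_k/(3\beta)}\le e^D$. Applying equation (1) to $\iota_k$ and to $\omega_k$ proves the claim. ∎
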